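\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rem}{rem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Optimal Simultaneous Coresets for Ordered Weighted Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simultaneous coreset for \textsc{Ordered $k$-Median} is a weighted summary of $n$ points in $\R^d$ that preserves the clustering cost, up to a factor $1\pm\eps$, for all center sets and all ordered weight vectors. Braverman, Jiang, Krauthgamer and Wu (2019) gave a construction of size $O_{\eps,d}(k^2\log^2 n)$ and a lower bound of $\Omega(\eps^{-1/2}\log n)$.

We determine the optimal size in every fixed dimension $d$. For all $d<k\le n$ and $0<\eps\le 1/2$ it is
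\[
\Theta_d\left(\min\left\{n,\ \frac{k}{\eps^{d}}\left(1+\frac{\log(n/k)}{\log(1/\eps)}\right)\right\}\right).
\]
The upper bound holds for every $k$, is attained in randomized polynomial time, and extends to doubling metrics. The lower bound allows arbitrary points in the coreset. Fewer centers can behave differently: for large $n$, the optimal size for one center is $\Theta(\eps^{-1/2}\log n)$ on the line, and is $\eps^{-(d-1)/2}\log n$, up to powers of $\log(1/\eps)$, when $d\ge5$.
\end{abstract}

\section{Introduction}

We study how far a data set can be compressed for clustering before the objective has been chosen. Let $X\subset\R^d$ have $n$ points, and let $C\subset\R^d$ be a \emph{center set}, that is, a nonempty set of at most $k$ points. Number the data so that $\dist(x_1,C)\ge\dots\ge\dist(x_n,C)$. For weights $v_1\ge\dots\ge v_n\ge0$, the \textsc{Ordered $k$-Median} objective is
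\[
\cost_v(X,C):=\sum_{i=1}^n v_i\dist(x_i,C).
\]
Taking $p$ ones followed by zeros gives the \textsc{$p$-Centrum} objective $\cost_p(X,C)$. Its extreme cases $p=1$ and $p=n$ are \textsc{$k$-Center} and \textsc{$k$-Median}.

A multiset $D\subset\R^d$ of total multiplicity $n$ is a \emph{simultaneous $\eps$-coreset} of $X$ if
\[
\cost_v(D,C)\in(1\pm\eps)\cost_v(X,C)\qquad\text{for all } v \text{ and } C.
\]
Its \emph{size} is the cardinality of its support. Let $S_d(n,k,\eps)$ be the least size that suffices for every $n$-point set in $\R^d$. Braverman, Jiang, Krauthgamer and Wu~\cite{BJKW19} proved that $S_d(n,k,\eps)=O(k^2\eps^{-d-O(1)}\log^2n)$. They also showed that, for large $n$,
\begin{equation}\label{eq:oldlb}
S_1(n,1,\eps)=\Omega(\eps^{-1/2}\log n)\qquad\text{if } n^{-1/3}<\eps<1/2.
\end{equation}
These bounds leave a gap in each of $n$, $k$ and $\eps$, and we know of no later improvement of their upper bound.

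\subsection{Our Contribution}

Our main result closes all three gaps when $k>d$. Throughout, $1\le k\le n$, $n\ge2$ and $0<\eps\le1/2$. Hidden constants may depend on $d$, and we write
\[
\lambda:=1+\frac{\log(n/k)}{\log(1/\eps)}.
\]

\begin{theorem}[see Theorems~\ref{thm:ub} and~\ref{thm:lb}]\label{thm:main}
For every $d\ge1$ and $k\ge d+1$,
\[
S_d(n,k,\eps)=\Theta\big(\min\{n,\ k\eps^{-d}\lambda\}\big).
\]
The upper bound holds for all $k\ge1$, with a coreset supported on $X$.
\end{theorem}

Coresets for \textsc{$k$-Center} alone have size $O(k\eps^{-d})$~\cite{AP02}. Thus all other weight vectors come at only a constant extra factor as long as $n/k$ is polynomial in $1/\eps$. By Ky Fan's dominance theorem (see, e.g., \cite{CS19}), a simultaneous coreset also preserves every monotone symmetric norm of the distance vector.

Some condition on $k$ is necessary in Theorem~\ref{thm:main}, as the next result shows.

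\begin{theorem}[see Theorems~\ref{thm:line}, \ref{thm:lb} and~\ref{thm:few}]\label{thm:small}
Let $k\le d$.
\begin{enumerate}
\item $S_1(n,1,\eps)=O(\eps^{-1/2}\log n)$, which matches~\eqref{eq:oldlb}.
\item If \textsc{$k$-Center} in $\R^d$ has subset coresets of size $O(\eps^{-\alpha})$, where $\alpha\ge2$, then $S_d(n,k,\eps)=O(\eps^{-\alpha}\log^{\alpha+3}(1/\eps)\log n)$.
\item For $d\ge5$ and small $\eps$, $S_d(n,1,\eps)$ equals $\min\{n,\eps^{-(d-1)/2}\log n\}$ up to powers of $\log(1/\eps)$.
\end{enumerate}
\end{theorem}

For fixed small $\eps$, our bounds give $\Theta(k\log(2n/k))$ for \emph{every} $k$. We do not determine the exponent of $1/\eps$ in the remaining cases with $k\le d$. There we show that it lies between $(d+k-2)/2$ and $d$.

\subsection{Overview of Techniques}

We split $X$ once, for all $p$, into $O(\log(n/k))$ layers. Each layer consists of $O(k)$ cells and takes at least half of the remaining points, and the bounds on the cell diameters grow geometrically. This is a deterministic variant of the successive sampling of Mettu and Plaxton~\cite{MP04}. Rounding each layer to a net, in the manner of Har-Peled and Mazumdar~\cite{HM04}, already gives size $O(k\eps^{-d}\log(2n/k))$.

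To save the last factor of $\log(1/\eps)$, we let layers whose cardinalities are within a factor $\eps^{-1/10}$ share one resolution, the coarsest among them. This is accurate enough for layers with many more than $p$ points. For the other layers we choose representatives at random, so that the errors cancel. The union bound over center sets uses a discretization like that of Chen~\cite{Chen09}.

The lower bound stacks $\Theta(\lambda)$ shrinking copies of a pattern of $\Theta(\eps^{-d})$ points, with rapidly growing multiplicities. A simplex of $d+1$ centers singles out one point of the pattern, and the value of $p$ singles out one scale. We query $\Omega(k)$ such stacks at once, which avoids a loss of $\log k$.

\subsection{Related Work}

The closest work is~\cite{BJKW19}, which builds a coreset for each of $O(\eps^{-1}\log n)$ values of $p$ and takes their common refinement. Coresets that serve many clustering objectives were proposed by Bachem, Lucic and Lattanzi~\cite{BLL18}. For \textsc{$k$-Median} on the line, Huang et al.~\cite{HHHW23} proved an upper bound of $\tilde O(\eps^{-1/2})$ for $k=1$ and a lower bound of $\Omega(k/\eps)$ for $k\ge2$. Approximation algorithms for general symmetric norms appear in~\cite{CS19,PS26}.

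De Berg, Biabani and Monemizadeh~\cite{BBM23} proved an $\Omega(k\eps^{-d}\log\Delta)$ space bound for deterministically maintaining \textsc{$k$-Center} coresets in $[\Delta]^d$ under insertions and deletions. Our hard instance resembles their nested grids, but it is static and exposes a scale through multiplicities. Section~\ref{sec:few} uses the peeling of Agarwal, Har-Peled and Yu~\cite{AHY08}. The idea of deriving sampling probabilities from peeling is due to Varadarajan and Xiao~\cite{VX12}.

\section{Preliminaries}

As observed in~\cite{BJKW19}, $\cost_v=\sum_p(v_p-v_{p+1})\cost_p$, where $v_{n+1}=0$. So $D$ is a simultaneous coreset exactly when it preserves every $\cost_p$.

Given $C$ and a finite multiset $Y$, let $N_Y(s)$ count, with multiplicity, the points $y\in Y$ with $\dist(y,C)>s$. Write $z_+=\max\{z,0\}$. We use two standard formulas (for the second, see~\cite{OT03}):
\begin{equation}\label{eq:cost}
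\cost_p(Y,C)=\int_0^\infty\min\{p,N_Y(s)\}\,ds
=\min_{t\ge0}\Big\{pt+\sum_{y\in Y}(\dist(y,C)-t)_+\Big\}.
\end{equation}
They extend $\cost_p$ to real $p\ge0$, linearly between integers and as a constant for $p\ge|Y|$. The coreset guarantee therefore holds for all real $p$. We also have $\cost_q\le(q/p)\cost_p$ for $q\ge p>0$.

\begin{lemma}\label{lem:rules}
The coreset relation is preserved under multiset unions, and under multiplying all multiplicities by a common positive integer. Changing each multiplicity by a factor in $1\pm\eps$ changes each $\cost_p$ by a factor in $1\pm\eps$.
\end{lemma}
\begin{proof}
We have $\cost_p(Y\uplus Y',C)=\max_{a+b=p}\{\cost_a(Y,C)+\cost_b(Y',C)\}$, and $w$ copies of $Y$ have cost $w\cost_{p/w}(Y,C)$. The last assertion follows from the integral in~\eqref{eq:cost}.
\end{proof}

\section{The Basic Case: One Center on the Line}

\begin{theorem}\label{thm:line}
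$S_1(n,1,\eps)=O(\eps^{-1/2}\log n)$.
\end{theorem}

As in~\cite{HK07,BJKW19}, we replace runs of consecutive points by their means. Here one family of runs serves all $p$.

\paragraph{Construction and Coreset Size}
Sort the points as $x_1\le\dots\le x_n$, and translate so that $x_{\lceil n/2\rceil}=0$. For $m=1,2,4,\dots$, consider the points $x_i$ with $m\le i<2m$ and $i\le\lceil n/2\rceil$. They lie in $[x_m,0]$. Cut them into $O(\eps^{-1/2})$ runs, each of diameter at most $\sqrt\eps|x_m|$ and with at most $\max\{1,\sqrt\eps m\}$ points. Treat the right half symmetrically. Moving each point to the mean of its run keeps the sequence sorted, and gives a multiset $D$ of size $O(\eps^{-1/2}\log n)$.

\paragraph{Coreset Accuracy}
Fix $c\in\R$ and $p\in[n]$. At least $n/2$ points are at distance at least $|c|$ from $c$. Hence $p|c|\le2\cost_p(X,c)$, and so $\cost_p(X,0)\le3\cost_p(X,c)$.

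Let $\Sigma(a)=x_1+\dots+x_a$. The $p$ farthest points form a prefix and a suffix, so
\[
\cost_p(X,c)=\max_{a+b=p}\big\{(a-b)c-\Sigma(a)+\Sigma(n)-\Sigma(n-b)\big\}.
\]
The same formula holds for $D$. Passing to $D$ changes $\Sigma(a)$ only if $x_a$ and $x_{a+1}$ share a run. That run has parameter $m\le\min\{a,n-a\}$. The change is at most its cardinality times its diameter, which is at most $\eps\cost_m(X,0)$. Each expression in the maximum thus changes by at most $2\eps\cost_p(X,0)\le6\eps\cost_p(X,c)$. Rescaling $\eps$ proves Theorem~\ref{thm:line}.\qed

\section{Simultaneous Coreset for \textsc{Ordered $k$-Median}}

The upper bound needs only the following packing property of the ambient metric space, for constants $A,d\ge1$.
\begin{quote}
(P) For $0<r\le R$, a ball of radius $R$ contains at most $A(R/r)^d$ points with pairwise distances greater than $r$.
\end{quote}
It holds in $\R^d$ with $A=3^d$, and in metrics of doubling dimension $d$ with $A=4^d$. By taking a greedy net, a set of diameter $R$ can then be split into $O(1+(R/r)^d)$ parts of diameter at most $r$.

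\begin{theorem}\label{thm:ub}
In a metric space satisfying {\rm(P)}, every $n$-point set $X$ has a simultaneous $\eps$-coreset supported on $X$ and of size $O_{A,d}(k\eps^{-d}\lambda)$. In $\R^d$, it can be computed in polynomial time with probability at least $1-1/n$.
\end{theorem}

\subsection{Decomposition into Layers}

Put $K=\lceil3^dA\rceil k$.

\begin{lemma}\label{lem:layers}
One can partition $X$ into layers $X_1,\dots,X_L$, with $L\le\log_2(n/k)$, and a remainder of at most $2K$ points, so that the following hold. Let $n_j=n-\sum_{i<j}|X_i|$. Then $|X_j|\ge n_j/2$ and $n_j>2K$. The layer $X_j$ is a disjoint union of at most $K$ cells of diameter at most $r_j$, where $r_{j+1}\ge2r_j>0$. For all $C$ and $p$,
\begin{equation}\label{eq:charge}
\sum_{j=1}^L r_j\min\{p,n_j\}\le8\cost_p(X,C).
\end{equation}
\end{lemma}

\begin{proof}
For each $r\in2^{\mathbb Z}$, greedily choose a maximal subset of $X$ with pairwise distances greater than $r/2$, and assign every point to a nearest member. This splits $X$ into \emph{$r$-cells} of diameter at most $r$. By (P), a ball of radius $r$ meets at most $3^dA$ of them.

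For $U\subseteq X$, let $\rem_r(U)$ be what is left of $U$ after deleting the $K$ $r$-cells that contain the most points of $U$ (all cells, if there are fewer). The points within distance $r$ of $C$ lie in at most $K$ cells, so
\begin{equation}\label{eq:rem}
N_X(r)\ge|\rem_r(U)|\qquad\text{for all } U \text{ and } C.
\end{equation}

Start with $U_1=X$. While $n_j=|U_j|>2K$, let $r_j$ be the least power of two with $|\rem_{r_j}(U_j)|\le n_j/2$, subject to $r_j\ge2r_{j-1}$ if $j>1$. It exists because there is one cell for large $r$, while all cells are singletons for small $r$. Set $U_{j+1}=\rem_{r_j}(U_j)$ and $X_j=U_j\setminus U_{j+1}$. All assertions except~\eqref{eq:charge} are now immediate.

We claim that $N_X(r_j/2)\ge n_j/2$. If $j>1$ and $r_j=2r_{j-1}$, apply~\eqref{eq:rem} to $U_{j-1}$. Otherwise, minimality gives $|\rem_{r_j/2}(U_j)|>n_j/2$, and we apply~\eqref{eq:rem} to $U_j$. So the interval $(r_j/4,r_j/2]$ contributes at least $r_j\min\{p,n_j\}/8$ to the integral in~\eqref{eq:cost}. These intervals are disjoint, which proves~\eqref{eq:charge}.
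\end{proof}

By~\eqref{eq:charge}, moving each point of each $X_j$ by at most $\eps r_j$ changes every $\cost_p$ by a factor in $1\pm8\eps$. This gives a deterministic coreset of size $O(k\eps^{-d}\log(2n/k))$.

\subsection{Coreset of Optimal Size}

We construct a $49\eps$-coreset, assuming that $\eps$ is below a small constant depending on $A$ and $d$. Theorem~\ref{thm:ub} follows by rescaling $\eps$.

\paragraph{Construction and Coreset Size}
Let $\eta=\eps^{4/5}$ and $Q=\eps^{-1/10}$. Layers with the same value of $\lfloor\log_Q(n/n_j)\rfloor$ form a \emph{block}. There are at most $1+\log_Q(n/k)=O(\lambda)$ blocks. Let $R_j$ be the largest $r_i$ in the block of layer $j$.

Split each cell of $X_j$ into parts of diameter at most $\min\{\eps R_j,\eta r_j\}$. Then split each part into as few \emph{groups} as possible, each with at most $\gamma_j=\lceil\eta^dn_j/k\rceil$ points. Choose a uniformly random representative in each group, independently, and let $\pi(x)$ be the representative of the group of $x$. Put $\pi(x)=x$ on the remainder. The coreset is the multiset $D=\pi(X)$.

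Layer $j$ has $O\big(k(r_j/(\eps R_j))^d+k\eta^{-d}\big)$ groups. Within a block, $\sum_j(r_j/R_j)^d\le2$, because the $r_j$ are distinct powers of two. The size of $D$ is therefore
\[
O\big(k\eps^{-d}\lambda+k\eta^{-d}\log(n/k)\big)=O(k\eps^{-d}\lambda),
\]
where we used $\eta^{-d}=O(\eps^{-d}/\log(1/\eps))$.

\paragraph{Sampling Error}
A cell of $X_j$ is \emph{near} $C$ if one of its points is within distance $r_j/\eps$ of $C$. Let $Y_j(C)$ be the union of the near cells, and let $f_{C,t}(x)=(\dist(x,C)-t)_+$. Call layer $j$ \emph{good} if
\begin{equation}\label{eq:good}
\Big|\sum_{x\in Y_j(C)}\big(f_{C,t}(\pi(x))-f_{C,t}(x)\big)\Big|\le\frac{5\eps n_jr_j}{Q}
\qquad\text{for all } C \text{ and } t\ge0.
\end{equation}

\begin{lemma}\label{lem:good}
Each layer is good with probability at least $1-\exp(-k\eps^{-1/5}/2)$.
\end{lemma}

\begin{proof}
If $\gamma_j=1$, no point moves. So assume $\gamma_j\ge2$, whence $\gamma_j\le2\eta^dn_j/k$. Write $r=r_j$.

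We first discretize. Suppose $Y=Y_j(C)$ is nonempty. All its points are within distance $2r/\eps$ of $C$, and $\pi$ maps $Y$ into $Y$. We may thus assume $t\le2r/\eps$, and discard the centers farther than $2r/\eps$ from $X_j$. The other centers lie in $K$ fixed balls of radius $3r/\eps$. By (P), these balls have an $\eps^2r$-net $Z$ of size $O(k\eps^{-3d})$. Round the centers to $Z$, and round $t$ down to a multiple of $\eps^2r$, keeping $Y$ unchanged. The sum in~\eqref{eq:good} changes by at most $4\eps^2rn_j\le4\eps n_jr/Q$.

It now suffices to bound the sum by $\eps n_jr/Q$ for every triple consisting of a union of cells, a center set in $Z$, and a rounded $t$. Since $\sum_{i\le k}\binom{z}{i}\le(ez/k)^k$ for $z\ge k$, the number of triples is at most
\[
2^K\cdot O(\eps^{-3d})^k\cdot O(\eps^{-3})=\eps^{-O(k)}.
\]

Fix a triple. The contributions of the groups are independent and have mean zero. As $f_{C,t}$ is $1$-Lipschitz, the contribution of a group $G$ ranges over an interval of length at most $|G|\eta r$. The squares of these lengths sum to at most $\gamma_jn_j\eta^2r^2\le2\eta^{d+2}n_j^2r^2/k$. By Hoeffding's inequality, the triple fails with probability at most
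\[
2\exp\Big(-\frac{k\eps^2}{Q^2\eta^{d+2}}\Big)\le2\exp(-k\eps^{-1/5}),
\]
because $d+2\ge3$. For small $\eps$, a union bound over the triples finishes the proof.
\end{proof}

\paragraph{Coreset Accuracy}
The layers are sampled independently, so some outcome makes all of them good. Take such an outcome, fix $C$ and $p$, and let $\Gamma=\cost_p(X,C)$. We turn $X$ into $D$ in three stages.
\begin{enumerate}
\item Move the points of all cells that are not near $C$. Such a point $x\in X_j$ moves by at most $r_j\le\eps\dist(x,C)$. The cost changes by at most $\eps\Gamma$.
\item Move the sets $Y_j(C)$ with $n_j>pQ$. If $R_j=r_i$, then $n_i>n_j/Q>p$, so $pR_j\le8\Gamma$ by~\eqref{eq:charge}. Each point moves by at most $\eps R_j\le8\eps\Gamma/p$. The cost changes by at most $8\eps\Gamma$.
\item Move the sets $Y_j(C)$ with $n_j\le pQ$. Here $n_j/Q\le\min\{p,n_j\}$. By~\eqref{eq:good} and~\eqref{eq:charge}, the expression minimized in~\eqref{eq:cost} changes by at most $40\eps\Gamma$ for every $t$. Hence so does its minimum.
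\end{enumerate}
Altogether, $|\cost_p(D,C)-\Gamma|\le49\eps\Gamma$.

\paragraph{Running Time}
The layers and groups are found in polynomial time. If $k\eps^{-1/5}\ge4\ln n$, then by Lemma~\ref{lem:good} all layers are good with probability at least $1-1/n$. Otherwise there are only $\eps^{-O(k)}=n^{O(1)}$ triples. In $\R^d$ we can then take $Z$ from a grid, test all triples, and resample a failing layer up to $O(\log n)$ times. This proves Theorem~\ref{thm:ub}.\qed

\subsection{Lower Bound for Simultaneous Coresets}

\begin{theorem}\label{thm:lb}
If $k\ge d+1$, then $S_d(n,k,\eps)=\Omega(\min\{n,k\eps^{-d}\lambda\})$. If $k\le d$ and $\eps$ is below a constant depending on $d$, then $S_d(n,k,\eps)=\Omega(\min\{n,\eps^{-(d+k-2)/2}\lambda\})$.
\end{theorem}

Together with Theorem~\ref{thm:ub} and the trivial coreset $D=X$, this gives Theorem~\ref{thm:main}.

We first describe one scale of the instance. A \emph{$\kappa$-pattern} consists of a finite set $P\subset\{u:1/2\le|u|\le1\}$, a number $T\in[2,4d]$, and for each $u\in P$ a set $C_u$ of $\kappa$ points at distance exactly $T$ from $u$. We require that the regions
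\[
V_u=\{y:\ |y|\le1+4\eps,\ \dist(y,C_u)>T-14d\eps\}
\]
are pairwise disjoint, and that $V_u$ lies within distance $1/8$ of $u$.

\begin{lemma}\label{lem:pattern}
For small $\eps$, there is a $(d+1)$-pattern with $|P|=\Theta(\eps^{-d})$. For each $1\le\kappa\le d$, there is a $\kappa$-pattern with $|P|=\Theta(\eps^{-(d+\kappa-2)/2})$.
\end{lemma}

\begin{proof}
A regular simplex inscribed in the unit sphere of $\R^m$ has inradius $1/m$. So its vertices $e_l$ satisfy $\max_l\langle z,e_l\rangle\ge|z|/m$ for all $z\in\R^m$. Below, $z=y-u$.

For $\kappa=d+1$, take $m=d$, $T=4d$ and $C_u=\{u+Te_l\}_l$. If $|z|\le4$, then
\[
\dist(y,C_u)^2\le T^2+|z|^2-8|z|\le T^2-4|z|\le\big(T-|z|/(2d)\big)^2.
\]
Thus $V_u$ lies in the open ball of radius $28d^2\eps$ about $u$. Take a maximal $56d^2\eps$-separated subset of the annulus as $P$.

For $\kappa\le d$, let $u$ be a unit vector, and write points as $y=(y',y'')\in\R^{\kappa-1}\times\R^{d-\kappa+1}$. If $\kappa=1$, take $T=2$ and $C_u=\{-u\}$. Otherwise take $m=\kappa-1$, $T=4d$ and $C_u=\{(u'+Me_l,-u'')\}_l$, where $M=\sqrt{T^2-4|u''|^2}\ge3d$. In both cases, using $2\langle z,u\rangle=|y|^2-1-|z|^2$, we get
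\begin{align*}
\dist(y,C_u)^2&\le T^2+|z|^2+4\langle z'',u''\rangle-6|z'|\\
&\le T^2+2(|y|^2-1)-|z|^2-2|z'|.
\end{align*}
So $y\in V_u$ forces $|z|=O(\sqrt\eps)$ and $|z'|=O(\eps)$. Let $B$ be a large constant. Choose $u'$ from a maximal $B\eps$-separated subset of the ball of radius $1/2$. For each $u'$, choose $u''$ from a maximal $B\sqrt\eps$-separated subset of the sphere of radius $\sqrt{1-|u'|^2}$. This gives $\Theta(\eps^{-(\kappa-1)-(d-\kappa)/2})$ points with disjoint regions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
First let $\eps$ be below a small constant depending on $d$.

\emph{The instance.} Let $\kappa=\min\{k,d+1\}$ and $g=\lfloor k/\kappa\rfloor$, and take a $\kappa$-pattern from Lemma~\ref{lem:pattern}. If $g|P|>n$, keep only $\lfloor n/g\rfloor$ of its points, so that $n/2\le g|P|\le n$. Put $W=\lceil16|P|/\eps^2\rceil$, and let $L$ be the largest integer with $g|P|\sum_{i=0}^{L-1}W^i\le n$. Then $L\ge1$ and $W^{L+1}\ge n/k$. Since $W=\eps^{-O(1)}$, we have $L=\Omega(\lambda)$.

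Fix origins $C_0=\{o_1,\dots,o_g\}$ at pairwise distances at least $10d$. For each $a\in[g]$, $0\le i<L$ and $u\in P$, put $W^i$ points at $o_a+8^{-i}u$. We call these the points of \emph{level} $i$. Put the rest of the $n$ points at $o_1$. Finally, move each point by at most $\eps8^{-L}$ to make them distinct. This is $X$.

Let $D$ be a simultaneous $\eps$-coreset of $X$. The regions $o_a+8^{-i}V_u$ are pairwise disjoint, as $3/8\le|y|\le9/8$ on $V_u$. We show that at each level, for more than $g/2$ indices $a$, all $|P|$ regions meet $D$. Then $D$ has size at least $Lg|P|/2$, as required.

Fix a level $i$, let $w=W^i$, and scale all distances by $8^i$.

\emph{Few coreset points are far away.} Before the perturbation, the points of the levels $i'<i$ have total distance to $C_0$ at most $g|P|w\sum_{m\ge1}(8/W)^m\le\eps^2gw$. All other points are within distance $1$ of $C_0$. For $q=\eps gw$, and allowing for the perturbation, this gives $\cost_q(X,C_0)\le(1+2\eps)q$. Hence $\cost_q(D,C_0)<(1+4\eps)q$.

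Call $y\in D$ \emph{stray} if $\dist(y,C_0)>1+4\eps$. It follows that, counted with multiplicity, there are fewer than $q$ stray points, and their distances to $C_0$ sum to at most $2q$.

\emph{The query.} Suppose that $h\ge g/2$ indices $a$ have a region $o_a+V_{u_a}$ that misses $D$. Let $C$ consist of the sets $o_a+C_{u_a}$ for these indices, and the points $o_a$ for the others. Then $|C|\le k$. For $p=hw$, the points placed at the sites $o_a+u_a$ show that $\cost_p(X,C)\ge p(T-\eps)$. Therefore
\[
\cost_p(D,C)\ge(1-\eps)p(T-\eps)\ge p(T-5d\eps).
\]

Now put $t=T-14d\eps\ge1+4\eps$. By the definition of $V_u$, each point of $D$ that is not stray is within distance $t$ of $C$. Every origin is within distance $T+1$ of $C$, so a stray point $y$ has $\dist(y,C)-t\le\dist(y,C_0)+2$. By~\eqref{eq:cost},
\[
\cost_p(D,C)\le pt+4q\le p(t+8\eps)\le p(T-6d\eps),
\]
a contradiction.

\emph{Constant $\eps$.} It remains to show that $S_d(n,k,1/2)=\Omega(k\log(2n/k))$ for $k\ge2$. Build $X$ as above, but with $g=\lfloor k/2\rfloor$, a single unit vector $u$ as the pattern, scales $100^{-i}$, multiplicities $10^{5i}$, and perturbation at most $100^{-L}$. Now $L=\Omega(\log(2n/k))$.

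Fix a level $i$ and scale distances by $100^i$. Suppose that $h\ge g/2$ of the sites $o_a+u$ have no point of $D$ within distance $1/2$. Let $C_1=C_0\cup(C_0+u)$, and obtain $C$ from $C_1$ by deleting these $h$ sites. For $p=10^{5i}h$,
\[
\cost_p(X,C)\ge0.99p,\qquad
\cost_p(X,C_1)\le0.02p+2p\sum_{m\ge1}10^{-3m}\le0.03p.
\]
Every $y\in D$ satisfies $\dist(y,C)\le3\dist(y,C_1)$. So the coreset guarantee gives $\frac12\cdot0.99p\le3\cdot\frac32\cdot0.03p$, which is false. The balls about the sites are disjoint over all levels, so $D$ has size at least $Lg/2$.
\end{proof}

\section{Few Centers: Reduction to \textsc{$k$-Center}}\label{sec:few}

In this section $k\le d$, so $k$ is a constant. A \emph{$\delta$-kernel} of $Y$ is a nonempty subset $Y'$ such that $\cost_1(Y,C)\le(1+\delta)\cost_1(Y',C)$ for all center sets $C$.

\begin{theorem}\label{thm:few}
Fix $\alpha\ge2$. Suppose that, for every $\delta\in(0,1]$, every nonempty finite subset of $\R^d$ has a $\delta$-kernel of size $O(\delta^{-\alpha})$. Then $S_d(n,k,\eps)=O(\eps^{-\alpha}\log^{\alpha+3}(1/\eps)\log n)$.
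\end{theorem}

The set $P$ of a pattern is its own only $\eps$-kernel. So by Lemma~\ref{lem:pattern}, the condition $\alpha\ge2$ is automatic when $d+k\ge6$.

For $k=1$ there is a classical kernel (cf.~\cite{AMS92}). Choose $O(\delta^{-(d-1)/2})$ unit directions so that every unit vector has inner product at least $1/(1+\delta)$ with one of them, and keep an extreme point of $Y$ in each direction. Theorems~\ref{thm:few} and~\ref{thm:lb} therefore give part~3 of Theorem~\ref{thm:small}.

\begin{lemma}\label{lem:peel}
Assume the hypothesis of Theorem~\ref{thm:few}, and let $\eps$ be a power of two. Then every $m$-point set $Y$ has a simultaneous $O(\eps\log(1/\eps))$-coreset of size $O(\eps^{-\alpha}\log^3(m/\eps))$.
\end{lemma}

\begin{proof}
Let $q\in[1,4m]$ and $\delta\in[\eps,1]$ range over powers of two. Starting from $Y$, remove a $\delta$-kernel of the current set $q$ times, or until nothing is left. Let $P_{q,\delta}$ be the set of the $O(q\delta^{-\alpha})$ removed points. Taking one point from each kernel shows the following, for every $C$.
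\begin{quote}
($*$) If $y\in Y\setminus P_{q,\delta}$, then $P_{q,\delta}$ has $q$ points at distance at least $\dist(y,C)/(1+\delta)$ from $C$.
\end{quote}

\emph{Construction and size.} Let $\Lambda$ be a large constant times $\log(m/\eps)$, and put
\[
\omega(y)=\min\{q\eps^2/(\Lambda\delta^2):\ y\in P_{q,\delta}\}.
\]
This is well defined, since $P_{q,\delta}=Y$ for $q\ge m$. Round $\max\{1,\omega(y)\}$ down to a power of two $w(y)$. For each $w$, split the points with $w(y)=w$ into groups of $w$ points, with at most one smaller group. Obtain $D$ by moving each group to an independent, uniformly random member. The size of $D$ is at most
\[
O(\log 2m)+\sum_y\frac2{\omega(y)}
=O\Big(\Lambda\eps^{-2}\sum_{q,\delta}\delta^{2-\alpha}\Big)
=O(\eps^{-\alpha}\log^3(m/\eps)).
\]

\emph{Sampling error.} Consider a set $E=\{y\in P_{q,\delta}:\dist(y,C)>s\}$. Its total multiplicity $D(E)$ in $D$ has mean $|E|$. A group that meets $E$ is a singleton or has at most $q\eps^2/(\Lambda\delta^2)$ points. By Bernstein's inequality,
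\begin{equation}\label{eq:range}
\big|D(E)-|E|\big|\le\frac{\eps}{2\delta}\max\{q,|E|\}
\end{equation}
fails with probability at most $2e^{-\Lambda/12}$. Unions of $k$ balls cut out only $O(m^{(d+1)k})$ subsets of $Y$. So we can fix an outcome in which~\eqref{eq:range} holds for all $q,\delta,C,s$.

If $N_Y(s/(1+\delta))<q$, then by ($*$) all points at distance greater than $s$ lie in $P_{q,\delta}$. Hence
\begin{equation}\label{eq:count}
N_Y(s/(1+\delta))<q\quad\Longrightarrow\quad|N_D(s)-N_Y(s)|\le\frac{\eps q}{2\delta}.
\end{equation}

\emph{Accuracy.} Fix $C$ and $p\in[m]$, and let $\Gamma=\cost_p(Y,C)$. Take the power of two $q\in[2p,4p)$. Let $t$ be the $q$-th largest distance from a point of $Y$ to $C$, with $t=0$ if $q>m$. Then $N_Y(t)<q$, and both $qt$ and $\int_t^\infty N_Y$ are at most $\cost_q(Y,C)\le4\Gamma$. We compare the integrals in~\eqref{eq:cost} for $Y$ and $D$ on four ranges of $s$.
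\begin{enumerate}
\item Let $s<t/(1+\eps)$. Then $P_{q,\eps}$ has $q$ points at distance greater than $s$, because it contains the $q$ farthest points or else ($*$) applies. By~\eqref{eq:range}, $N_D(s)\ge q/2\ge p$. Both integrands equal $p$.
\item The range $t/(1+\eps)\le s<(1+\eps)t$ contributes an error of at most $2\eps pt$.
\item For each $\delta\le1/2$, the range $(1+\delta)t\le s<(1+2\delta)t$ contributes at most $\eps qt/2$, by~\eqref{eq:count}.
\item Let $s\ge2t$. Apply~\eqref{eq:count} with $\delta=1$, and with $q$ replaced by the least power of two exceeding $N_Y(s/2)$. This gives $|N_D(s)-N_Y(s)|\le\eps N_Y(s/2)$, a bound that is trivial when $N_Y(s/2)=0$. The contribution is at most $2\eps\int_t^\infty N_Y$.
\end{enumerate}
The total error is $O(\eps\log(1/\eps))\,\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
We may assume that $n>2K$ and that $\eps$ is a power of two. Start with the coreset of Theorem~\ref{thm:ub}, which has size $O(\eps^{-d}\log n)$. Its first layer has at least $n/2$ points in $O(\eps^{-d})$ groups. So some point $x^*$ has multiplicity $\Omega(\eps^dn)$.

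Keep only the leading $(d+1)\log_2(1/\eps)+O(1)$ binary digits of each multiplicity, and give all the lost multiplicity to $x^*$. Every multiplicity changes by a factor in $1\pm\eps$. Let $\ell=\lfloor\log_2n\rfloor+1$. Apart from the added copies of $x^*$, the result is the union, over $0\le b<\ell$, of $2^b$ copies of a set $Y_b$. Moreover, $\sum_b|Y_b|\le\bar m\ell$ for some $1\le\bar m\le\eps^{-O(1)}$.

Apply Lemma~\ref{lem:peel} to each nonempty $Y_b$, and combine the results by Lemma~\ref{lem:rules}. This gives an $O(\eps\log(1/\eps))$-coreset of $X$. Since $\log^3(m/\eps)=O(\log^3(\bar m/\eps)+m/\bar m)$, its size is $O(\eps^{-\alpha}\log^3(1/\eps)\log n)$. Rescaling $\eps$ by a factor $\Theta(\log(1/\eps))$ completes the proof.
\end{proof}

\end{document}
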